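\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Io}{I_{\mathrm{old}}}
\newcommand{\In}{I_{\mathrm{new}}}

\title[Avoiding collisions without blow-up]{Avoiding collisions under topological constraints: a proof without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soave and Terracini proved that a minimizer of the action, or of the Maupertuis functional, among the paths which turn by a prescribed angle smaller than $2\pi/(2-\alpha)$ around a singular axis of order $\alpha$, is collision-free. We prove this theorem by one explicit comparison, which uses neither the equation of motion nor any information on the behaviour of the path near a collision. The same comparison applies to planar problems of $N$-centre type.
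\end{abstract}

\maketitle

\section{Introduction and main results}

A minimizer of a singular Lagrangian action is a classical solution only if it stays away from the singular set. For singularities of order $\alpha\in(0,2)$, finiteness of the action does not guarantee this. When only the ends of the path are fixed, collisions are ruled out by Marchal's averaging argument \cite{Mar,Che,FeTe}. When the winding around the singularity is also prescribed, Marchal's variations need not be admissible, and the answer depends on the angle. Developing a method of Terracini and Venturelli \cite{TeVe}, Soave and Terracini \cite{SoTe} showed that no collision occurs below the angle $2\pi/(2-\alpha)$.

Their proof shows that collisions are isolated, invokes asymptotic estimates, introduces a family of obstacle problems, and blows up the solutions of these problems. Later treatments of the fixed-time problem also pass through a blow-up: see \cite{Yu,FeGr,BDP} and, recently, \cite{Fen,ChYu}. At fixed energy in the plane there is a more geometric approach, because the Jacobi metric has a conical point at the singularity and a path through the vertex can be shortened by a chord; see Bolotin and Kozlov \cite{BoKo} and Montgomery \cite{Mon}. Here we show that this chord can be inserted directly into an arbitrary path of finite action, at fixed time and in space, with no limit problem in between.

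\subsection{Main result for the $3$-dimensional problem}

The statement concerns one passage of a path near one singular line, and we fix the notation accordingly. Write $q=(u,z)\in\C\times\R$, let the line be $\{u=0\}$, and let $\Xi=\{|u|<R\}$. For a potential $V\ge0$ and $h\in\R$, the action and the Maupertuis functional are
\[
\cA(q)=\int_0^T\Big(\frac12|\dot q|^2+V(q)\Big)dt,\qquad
\cM_h(q)=\frac12\int_0^T|\dot q|^2\,dt\int_0^T\big(V(q)+h\big)\,dt .
\]
Fix $p_1,p_2\in\partial\Xi$, and let $\hat\theta\in[0,2\pi)$ be the angle from $p_1$ to $p_2$ around the axis. The \emph{rotation} of a collision-free path is the increment of a continuous argument of $u$. For $l\in\Z$, let $\widehat K_l$ be the set of $H^1$ paths from $p_1$ to $p_2$, with $0<|u|<R$ on $(0,T)$, whose rotation is
\[
\Theta:=\hat\theta+2\pi l .
\]
Let $K_l$ be the set of weak $H^1$ limits of sequences in $\widehat K_l$.

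Given $\bar q=(\bar u,\bar z)\in K_l$, we assume that for some compact interval $J\supset\bar z([0,T])$
\begin{equation}\label{eq:V}
V(u,z)=\frac{m}{\alpha|u|^\alpha}+V_0(|u|,z)\qquad\text{for } |u|\le R,\ z\in J,
\end{equation}
where $m>0$, $\alpha\in(0,2)$ and $V_0$ is Lipschitz. This holds whenever the interaction is \emph{locally axially Keplerian} in the sense of \cite[Definition 4]{SoTe}, where $V_0$ is of class $\mathcal C^1$. The following statement therefore contains \cite[Theorem 1.1]{SoTe}.

\begin{theorem}\label{thm:1}
Assume \eqref{eq:V}, and let $\bar q$ minimize $\cA$ or $\cM_h$ in $K_l$. If $|\Theta|<2\pi/(2-\alpha)$, then $\bar q$ has no collision.
\end{theorem}

\subsection{Main results in the planar case}

We now drop the variable $z$, so that $\Xi$ is a disc, and let
\[
V(u)=\frac{m}{\alpha|u|^\alpha}+V_0(u),\qquad V_0\in\mathcal C^1(\overline\Xi).
\]
Local minimizers are understood with respect to the $H^1$ norm, and at a finite level. The next statement contains \cite[Corollary 1.2]{SoTe}.

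\begin{corollary}\label{cor:2}
Let $V_0$ be radial, and let $\bar u$ be a local minimizer of $\cA$ or $\cM_h$ in $K_l$. If $|\Theta|<2\pi/(2-\alpha)$, then $\bar u$ has no collision.
\end{corollary}

For general $V_0$, one considers the classes $K_e$ and $K_o$, defined as the weak closures of the unions of the $\widehat K_l$ with $l$ even and with $l$ odd. Some of the conclusions require that
\begin{equation}\label{eq:reg}
\nabla V_0\text{ is Lipschitz},\qquad \bar u((0,T))\subset\Xi .
\end{equation}

\begin{theorem}\label{thm:3}
Let $\alpha\in[1,2)$, and let $\bar u$ be a local minimizer of $\cA$ or $\cM_h$ in $K_e$ or in $K_o$.
\begin{itemize}
\item[($i$)] If $\alpha>1$, then $\bar u$ has no collision.
\item[($ii$)] If $\alpha=1$, then $\bar u$ has at most one collision. If it has one and \eqref{eq:reg} holds, then $\bar u(T-t)=\bar u(t)$ for all $t$; in particular $p_1=p_2$.
\item[($iii$)] Let \eqref{eq:reg} hold, and let $\bar u$ be a non-constant, collision-free, global minimizer. In the case of $\cM_h$ assume $V+h>0$ on $\overline\Xi$; in the case of $\cA$ assume $\dot{\bar u}\ne0$ on $(0,T)$. Then $\bar u$ has no self-intersection in $(0,T)$.
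\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:3} corresponds to \cite[Theorem 1.3]{SoTe}, but ($ii$) and ($iii$) carry hypotheses which are not written in that statement, and we do not prove these two points without them. They reflect what the argument of \cite{SoTe} uses: uniqueness for the Cauchy problem, the equation of motion along the whole arc, a non-vanishing velocity, and minimality of the path obtained by reversing a loop. Some restriction is necessary, since local minimizers can have self-intersections (Remark \ref{rem:ex}). Theorem \ref{thm:1}, Corollary \ref{cor:2} and point ($i$) need no additional hypothesis.
\end{remark}

\subsection{Strategy of the proofs}

Let $\beta=1-\alpha/2$. In the variable $w=u^\beta$, the zero-energy Jacobi metric $|u|^{-\alpha}|du|^2$ is Euclidean, up to a constant factor, and angles are multiplied by $\beta$. If $\beta|\Theta|<\pi$, we can therefore replace a colliding arc in $\{|u|\le r\}$ by a chord, and save a fixed fraction of its action. The chord has the wrong duration. However, the potential is at least of order $r^{-\alpha}$ on both arcs, so \emph{each duration is at most $Cr^\alpha$ times the corresponding action}. Rescaling time to restore the length of the interval thus costs only a fraction $O(r^\alpha)$. The component $\bar z$ is never modified, and acts as a given time-dependent perturbation.

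The change of variable is classical and goes back to Maclaurin, see \cite{Mon2}; for its use in cutting the corner we follow \cite{Mon}. Splicing in a cheaper arc of different duration also occurs in the proof of \cite[Theorem 2]{Mon}, credited there to Venturelli, where it is applied to the blow-up limit of a minimizer for a homogeneous potential. Our contribution is Lemma \ref{lem:cut}, in which the bound on the durations replaces the blow-up and everything that prepares it. Section \ref{sec:3d} contains the whole proof of Theorem \ref{thm:1}. In Section \ref{sec:2d}, the use of the Levi-Civita transformation \cite{LeCi} and the reversal of loops are standard, and the latter is taken from \cite{SoTe}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:3d}

\subsection{Reduction to a planar action}\label{sub:red}

Write $\cM_h=\cE\cP$, where $\cE=\frac12\int|\dot q|^2$ and $\cP=\int(V+h)$. Let $\bar q$ be a non-constant minimizer of $\cM_h$ with $\cP(\bar q)>0$, and set $\kappa=\cE(\bar q)/\cP(\bar q)$. If $\cM_h(q)\ge\cM_h(\bar q)$, then
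\[
\cE(q)+\kappa\cP(q)\ge2\sqrt{\kappa\cM_h(q)}\ge2\sqrt{\kappa\cM_h(\bar q)}=\cE(\bar q)+\kappa\cP(\bar q).
\]
Hence $\bar q$ minimizes the action of the potential $\kappa V$, which has the same form as $V$. The same holds for local minimizers. The condition $\cP(\bar q)>0$ follows from the convention of \cite{SoTe} that $V+h>0$ on $\overline\Xi$. It is in any case automatic for a colliding minimizer, see Remark \ref{rem:level}. So we only have to consider the action.

We keep $\bar z$ fixed. Up to an additive constant, the action of $(u,\bar z)$ is
\begin{equation}\label{eq:A}
A(u)=I(u)+\int_0^TW(u(t),t)\,dt,\qquad
I(u)=\int\Big(\frac12|\dot u|^2+\frac{\mu^2}{2|u|^\alpha}\Big)dt,
\end{equation}
where $\mu^2=2m/\alpha$ and $W(u,t)=V_0(|u|,\bar z(t))$. We use the symbol $I$ for arcs of any duration.

\subsection{Cutting the corner}

In this subsection $W$ is any continuous function on $\{|u|\le R\}\times[0,T]$ which is Lipschitz in $u$, uniformly in $t$. Let $u$ be any $H^1$ path with
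\[
|u|\le R,\qquad |u(0)|=|u(T)|=R,\qquad I(u)<\infty,\qquad u(t_0)=0 .
\]
For $0<r<R$, let $(a_r,b_r)$ be the connected component of $\{t:|u(t)|<r\}$ containing $t_0$.

\begin{lemma}\label{lem:cut}
Suppose that, along a sequence $r\to0$, we are given angles $\varphi_r$ with
\[
u(b_r)=e^{i\varphi_r}u(a_r),\qquad \sup_r|\varphi_r|<\frac\pi\beta=\frac{2\pi}{2-\alpha}.
\]
Then one can replace $u|_{[a_r,b_r]}$ by a collision-free arc in $\{|u|\le r\}$ of rotation $\varphi_r$, and rescale time linearly to $[0,T]$, so that the resulting path $u_r$ satisfies $A(u_r)<A(u)$ for small $r$. Moreover, $b_r-a_r\to0$ and $u_r\to u$ in $H^1$.
\end{lemma}

\begin{proof}
We write $\varphi=\varphi_r$, and $C$ denotes constants independent of $r$.

\textbf{Step 1)} \emph{The old arc.} We have
\begin{equation}\label{eq:amgm}
\frac12|\dot u|^2+\frac{\mu^2}{2|u|^\alpha}\ge\mu|u|^{-\alpha/2}|\dot u|,
\end{equation}
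with equality when $|\dot u|=\mu|u|^{-\alpha/2}$. On $[a_r,b_r]$ the modulus $|u|$ goes from $r$ to $0$ and back to $r$. Hence
\[
\Io:=I\big(u|_{[a_r,b_r]}\big)\ge2\mu\int_0^r\rho^{-\alpha/2}\,d\rho=\frac{2\mu r^\beta}{\beta}=:\ell .
\]

\textbf{Step 2)} \emph{The new arc.} Choose the real axis so that $u(a_r)=re^{-i\varphi/2}$ and $u(b_r)=re^{i\varphi/2}$. Let $w$ run through the segment from $r^\beta e^{-i\beta\varphi/2}$ to $r^\beta e^{i\beta\varphi/2}$. Since $\beta|\varphi|<\pi$, this segment lies in $\{\operatorname{Re}w>0\}$. The principal power $\gamma=w^{1/\beta}$ is then a collision-free arc in $\{|u|\le r\}$ from $u(a_r)$ to $u(b_r)$, of rotation $\varphi$, and $|\gamma|^{-\alpha/2}|d\gamma|=|dw|/\beta$. We run it with speed $\mu|\gamma|^{-\alpha/2}$ (if $\varphi=0$, it is a point and takes no time). Equality holds in \eqref{eq:amgm}, so
\[
\In:=I(\gamma)=\ell\,\sin\frac{\beta|\varphi|}2 .
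\]

\textbf{Step 3)} \emph{Restoring the time.} Let $\delta=b_r-a_r$, and let $\tau$ be the duration of $\gamma$. On both arcs the integrand of $I$ is at least $\mu^2/(2r^\alpha)$. Therefore
\begin{equation}\label{eq:time}
\eta:=\delta+\tau\le2\mu^{-2}r^\alpha(\Io+\In),
\end{equation}
and $\eta\to0$ because $\Io\le I(u)$ and $\In\le\ell$. Inserting $\gamma$ in place of the old arc gives a path $v$ on $[0,T+\tau-\delta]$. Set
\[
u_r(t)=v(\lambda t),\qquad\lambda=1+\frac{\tau-\delta}T .
\]
The rescaling multiplies the two terms of $I$ by $\lambda$ and $1/\lambda$, and $I(v)=I(u)-\Io+\In$ is bounded. Thus
\[
I(u_r)\le I(u)-\Io+\In+C\eta .
\]
Outside the interval of length $\tau/\lambda$ on which $u_r$ runs through $\gamma$, we have $u_r(t)=u(t')$, where $t'=\lambda t$ or $t'=\lambda t-\tau+\delta$. In both cases $|t'-t|\le\eta$. By Fubini's theorem,
\begin{equation}\label{eq:L1}
\int_0^T|u_r-u|\,dt\le\frac{2R\tau}\lambda+\int_0^T\!\!\int_{|s-t|\le\eta}|\dot u(s)|\,ds\,dt\le C\eta .
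\end{equation}
As $W$ is Lipschitz in $u$, its integral changes by at most $C\eta$ too. Using \eqref{eq:time} and Steps 1 and 2, we find for small $r$
\begin{align*}
A(u_r)-A(u)&\le(1+Cr^\alpha)\In-(1-Cr^\alpha)\Io\\
&\le\ell\Big[(1+Cr^\alpha)\sin\frac{\beta|\varphi|}2-(1-Cr^\alpha)\Big]<0,
\end{align*}
because the sine stays bounded away from $1$.

Finally, $\|\dot u_r\|_2^2\le\lambda(\|\dot u\|_2^2+2\In)\to\|\dot u\|_2^2$. Together with \eqref{eq:L1}, this gives first weak and then strong convergence in $H^1$.
\end{proof}

\subsection{Conclusion of the proof}\label{sub:concl}

We may assume $\bar u(0)=R$, so that $\bar u(T)=Re^{i\Theta}$. Suppose that $\bar u(t_0)=0$, and set
\[
u=|\bar u|\quad\text{on }[0,t_0],\qquad u=|\bar u|\,e^{i\Theta}\quad\text{on }[t_0,T].
\]
Since $|\dot u|\le|\dot{\bar u}|$ and the potential does not depend on the angle, $A(u)\le A(\bar u)$. Lemma \ref{lem:cut}, with $\varphi_r=\Theta$, gives a path $u_r$ with $A(u_r)<A(\bar u)$.

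It remains to check that $(u_r,\bar z)\in K_l$. By construction $u_r=\rho e^{i\theta}$, where $0\le\rho\le R$, and $\theta\in H^1$ goes from $0$ to $\Theta$ along the new arc and is constant before and after it. For small $\eps>0$, the paths
\begin{equation}\label{eq:push}
\Big(\rho+\eps\,t(T-t)\big(\tfrac R2-\rho\big)\Big)e^{i\theta},
\end{equation}
paired with $\bar z$, belong to $\widehat K_l$. They tend to $u_r$ in $H^1$ as $\eps\to0$. So $(u_r,\bar z)\in K_l$, which contradicts the minimality of $\bar q$. \qed

\begin{remark}\label{rem:level}
A colliding local minimizer of $\cM_h$ has $\cP>0$, even without the convention $V+h>0$. Indeed, take a non-zero smooth function $\chi\ge0$, supported where $|\bar u|$ is positive and so small that $V$ decreases strictly along the rays from the singularity. Multiply $\bar u$ by $1+\eps n^{-1}\chi(t)\sin^2(nt)$. For large $n$, the new path is in the same class, it is within $O(\eps)$ of the old one in $H^1$, and $\cP$ has strictly decreased. As $n\to\infty$, the increment of the velocity tends weakly to $0$ in $L^2$, while its norm has a positive limit. Hence $\cE$ has increased. If $\cP\le0$, the product $\cE\cP$ has then strictly decreased, a contradiction.
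\end{remark}

\section{Proof of Corollary \ref{cor:2} and of Theorem \ref{thm:3}}\label{sec:2d}

By Subsection \ref{sub:red}, it is again enough to consider the action, which has the form \eqref{eq:A} with $W=V_0$.

\subsection{Basic properties of a local minimizer}

\begin{lemma}\label{lem:class}
Let $u$ be an $H^1$ path in $\overline\Xi$ from $p_1$ to $p_2$. If $u$ is collision-free and has rotation $\hat\theta+2\pi l$, then $u\in K_l$. If $u$ has a collision, then $u\in K_l$ for every $l$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:push}. For the second, let $u(t_0)=0$. Interpolate $u$ on a fine partition containing $t_0$, and move slightly the vertices other than $p_1$, $p_2$ and $u(t_0)$. This approximates $u$ in $H^1$ by piecewise affine paths which lie in $\Xi$ for $0<t<T$ and vanish only at $t_0$. In such a path, replace the two segments inside $\{|u|\le r\}$ by an arc of the circle $\{|u|=r\}$, run uniformly in the same time. Choose its angle so that the total rotation is $\hat\theta+2\pi l$. For small $r$ this angle is independent of $r$, and the time is proportional to $r$. The speed is thus bounded, and these elements of $\widehat K_l$ converge in $H^1$ to the piecewise affine path.
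\end{proof}

Let $K$ be one of $K_l$, $K_e$, $K_o$, and let $\Lambda$ be $\{l\}$, $2\Z$, $2\Z+1$, respectively.

\begin{proposition}\label{prop:local}
Let $\bar u$ be a local minimizer of the action in $K$, with $\bar u(t_0)=0$. Then $t_0$ is its only collision time. Let $\omega_r$ be the sum of the rotations of $\bar u$ on $[0,a_r]$ and on $[b_r,T]$. If $\omega_r+\varphi_r\in\hat\theta+2\pi\Lambda$, then
\[
\liminf_{r\to0}|\varphi_r|\ge\frac{2\pi}{2-\alpha}.
\]
\end{proposition}

\begin{proof}
Suppose that there is a second collision, and apply Lemma \ref{lem:cut} at $t_0$ with $|\varphi_r|\le\pi<\pi/\beta$. Since $b_r-a_r\to0$, the path $u_r$ retains the second collision. So $u_r\in K$ by Lemma \ref{lem:class}, against local minimality.

If the inequality fails, apply Lemma \ref{lem:cut} with the given $\varphi_r$, along a suitable sequence. Then $u_r$ is collision-free and has rotation $\omega_r+\varphi_r$. Again $u_r\in K$, against local minimality.
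\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
Suppose that $\bar u$ collides, necessarily at a single time $t_0$. Take $\bar u(0)=R$, and let $\theta$ be the continuous argument of $\bar u$ on $[0,t_0)$ with $\theta(0)=0$. For $s<t_0$, multiply $\bar u$ on $[0,t_0]$ by $\exp\{-i\eps\theta(\min\{t,s\})\}$. The new path is in $K_l$ by Lemma \ref{lem:class}, and the action changes by
\[
\frac{(1-\eps)^2-1}2\int_0^s|\bar u|^2\dot\theta^2\,dt .
\]
Hence $\theta$ is constant. The same argument applies on $(t_0,T]$, so $\omega_r=0$. Proposition \ref{prop:local}, with $\varphi_r=\Theta$, gives $|\Theta|\ge2\pi/(2-\alpha)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}\,($i$)]
Suppose that $\bar u$ collides. In $K_e$ and in $K_o$ the admissible angles $\varphi_r$ form a coset of $4\pi\Z$, so we can choose $|\varphi_r|\le2\pi$. For $\alpha>1$ this contradicts Proposition \ref{prop:local}.
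\end{proof}

\subsection{The Newtonian case}

\begin{proof}[Proof of Theorem \ref{thm:3}\,($ii$)]
By Proposition \ref{prop:local} there is at most one collision time $t_0$. If there is one, the choice $|\varphi_r|\le2\pi$ forces $|\varphi_r|\to2\pi$, and therefore
\begin{equation}\label{eq:dir}
\bar u(b_r)/\bar u(a_r)\to1\qquad\text{as }r\to0 .
\end{equation}
Now assume \eqref{eq:reg}. Then $\ddot{\bar u}=\nabla V(\bar u)$ on $(0,t_0)$ and on $(t_0,T)$. Re-parametrizations of time are admissible variations, so the energy $\frac12|\dot{\bar u}|^2-V(\bar u)$ has the same constant value $h_0$ on both intervals. For $t>0$, define continuous functions $w_\pm$ by
\[
\bar u(t_0\pm t)=w_\pm(\sigma)^2,\qquad\sigma=\int_0^t\frac{ds}{|\bar u(t_0\pm s)|};
\]
the integral converges because the action is finite. Both functions satisfy the Levi-Civita equations
\[
4w''=\nabla F(w),\qquad2|w'|^2=m+F(w),\qquad F(w):=|w|^2\big(V_0(w^2)+h_0\big).
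\]
As $w_\pm''$ is bounded, $w_\pm$ is of class $\mathcal C^1$ up to $\sigma=0$, with $w_\pm(0)=0$ and $|w_\pm'(0)|^2=m/2$. So $\bar u/|\bar u|\to2w_\pm'(0)^2/m$ as $t\to t_0^\pm$, and \eqref{eq:dir} gives $w_+'(0)^2=w_-'(0)^2$. Changing the sign of $w_-$ if necessary, we have $w_+'(0)=w_-'(0)$. Since $\nabla F$ is Lipschitz, $w_+=w_-$ wherever both are defined. As $dt=|w_\pm|^2d\sigma$, we obtain $\bar u(t_0+t)=\bar u(t_0-t)$ for $t\le\min\{t_0,T-t_0\}$. Finally, $\bar u$ meets $\partial\Xi$ only at the times $0$ and $T$, so $t_0=T/2$.
\end{proof}

\subsection{Self-intersections}

\begin{proof}[Proof of Theorem \ref{thm:3}\,($iii$)]
The path $\bar u$ solves the equation of motion on $(0,T)$. In the case of $\cM_h$ the potential is $\kappa V$. Conservation of energy and the identity $\cE=\kappa\cP$ then give $\frac12|\dot{\bar u}|^2=\kappa(V+h)>0$. So in both cases the velocity does not vanish.

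Suppose that $\bar u(t_1)=\bar u(t_2)$, with $0<t_1<t_2<T$. Running this loop backwards preserves the action and changes the rotation by a multiple of $4\pi$. The new path is again a minimizer, hence of class $\mathcal C^1$, and so $\dot{\bar u}(t_1)=-\dot{\bar u}(t_2)$. By uniqueness for the Cauchy problem, $\bar u(t_1+t)=\bar u(t_2-t)$ for $0\le t\le t_2-t_1$. The velocity then vanishes at $(t_1+t_2)/2$, a contradiction.
\end{proof}

\begin{remark}\label{rem:ex}
Point ($iii$) fails for local minimizers. Let $V_0=0$, $\alpha\in(1,2)$ and $2\pi<\Theta<2\pi/(2-\alpha)$. Take the arc $\gamma$ of Lemma \ref{lem:cut} with $r=R$ and $\varphi=\Theta$, rescaled linearly to $[0,T]$. For every collision-free path $u$ with the same ends and the same rotation, the Cauchy--Schwarz inequality gives
\[
\cM_0(u)\ge\Big(\frac\mu{2\beta}\operatorname{length}(u^\beta)\Big)^2\ge\Big(\frac\mu{2\beta}\operatorname{length}(\gamma^\beta)\Big)^2=\cM_0(\gamma),
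\]
because $\gamma^\beta$ is a segment. All paths close to $\gamma$ with the same ends are of this kind, so $\gamma$ is a local minimizer in $K_e$ or in $K_o$. However, the two interior points of the segment with $\arg w=\pm\beta\pi$ correspond to the same point of $\gamma$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BoKo}
S. Bolotin and V. Kozlov, \emph{Topological approach to the generalized $n$-center problem}, arXiv:1705.04671 (2017).

\bibitem{BDP}
A. Boscaggin, W. Dambrosio and D. Papini, \emph{Periodic solutions to a forced Kepler problem in the plane}, arXiv:1902.08407 (2019).

\bibitem{ChYu}
K.-C. Chen and G. Yu, \emph{Marchal-type lemmas for the restricted $(N+1)$-body problem with their applications}, arXiv:2610.22849 (2026).

\bibitem{Che}
A. Chenciner, \emph{Action minimizing solutions of the Newtonian $n$-body problem: from homology to symmetry}, Proceedings of the ICM (Beijing, 2002); arXiv:math/0304449.

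\bibitem{Fen}
M. Fenucci, \emph{A generalization of Gordon's theorem to arbitrary winding number}, arXiv:2610.31872 (2026).

\bibitem{FeGr}
M. Fenucci and G. F. Gronchi, \emph{Symmetric constellations of satellites moving around a central body of large mass}, arXiv:2003.04580 (2020).

\bibitem{FeTe}
D. L. Ferrario and S. Terracini, \emph{On the existence of collisionless equivariant minimizers for the classical $n$-body problem}, Invent. Math. \textbf{155} (2004), 305--362.

\bibitem{LeCi}
T. Levi-Civita, \emph{Sur la r\'egularisation du probl\`eme des trois corps}, Acta Math. \textbf{42} (1920), 99--144.

\bibitem{Mar}
C. Marchal, \emph{How the method of minimization of action avoids singularities}, Celestial Mech. Dynam. Astronom. \textbf{83} (2002), 325--353.

\bibitem{Mon}
R. Montgomery, \emph{Metric cones, $N$-body collisions, and Marchal's lemma}, arXiv:1804.03059 (2018).

\bibitem{Mon2}
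R. Montgomery, \emph{The Kepler cone, Maclaurin duality and Jacobi--Maupertuis metrics}, arXiv:2312.08173 (2023).

\bibitem{SoTe}
N. Soave and S. Terracini, \emph{Avoiding collisions under topological constraints in variational problems coming from celestial mechanics}, arXiv:1404.2490 (2014).

\bibitem{TeVe}
S. Terracini and A. Venturelli, \emph{Symmetric trajectories for the $2N$-body problem with equal masses}, Arch. Ration. Mech. Anal. \textbf{184} (2007), 465--493.

\bibitem{Yu}
G. Yu, \emph{Periodic solutions of the planar $N$-center problem with topological constraints}, arXiv:1507.02883 (2015).

\end{thebibliography}

\end{document}
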